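\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\vd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\tw}{\tilde{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\par\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\par\medskip}

\begin{document}

\title{M\"obius Covariance of the Hamiltonian Structures and\\ Reciprocal Classification of the $r$-KdV-CH Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
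The $r$-KdV-CH hierarchy depends on a polynomial of degree at most $r$, and it has $r+1$ local and two nonlocal Hamiltonian operators. Chen, Liu and Zhang conjectured that a reciprocal transformation reverses the order of these operators, and verified this for the leading terms. We prove the conjecture to all orders, as one case of a formula that holds for every M\"obius transformation of the spectral parameter. We then show that two $r$-KdV-CH hierarchies are Miura-reciprocal equivalent exactly when they are related by one of these transformations. Both results are extended to bihamiltonian deformations of the dispersionless hierarchy whose central invariants are arbitrary nonvanishing functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Under Miura-type transformations, bihamiltonian structures with a semisimple hydrodynamic limit are classified by their leading terms and central invariants \cite{CPS, DLZ1}. The associated hierarchies can admit further equivalences when the spatial variable is also allowed to change. The model example is the reciprocal transformation between the Camassa-Holm (CH) and Korteweg-de Vries (KdV) hierarchies \cite{Fu}. It relates hierarchies with different central invariants, which is possible because it exchanges local Hamiltonian structures with nonlocal ones.

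The multi-component form of this example is the $r$-KdV-CH hierarchy. It consists of the isospectral flows of
\[\epsilon^2\hat a(\la)\,\phi_{xx}=\hat A(\la)\,\phi,\qquad
\hat A=\la^r+\sum_{i=0}^{r-1}w^i\la^i,\quad \hat a=\sum_{i=0}^r a_i\la^i,\]
where the $a_i$ are real constants. It goes back to Mart\'inez Alonso \cite{MA} and to Antonowicz and Fordy \cite{AF1, AF2}, who found its $r+1$ local Hamiltonian operators $P_0,\dots,P_r$. Chen, Liu and Zhang \cite{CLZ} observed that the next two operators $P_{r+1},P_{r+2}$, although nonlocal, still define brackets of local functionals. They considered a reciprocal transformation $\Phi$ which reverses the list $(a_0,\dots,a_r)$, and conjectured that
\begin{equation}\label{conj}
\Phi(P_m)=-\tilde P_{r+2-m},\qquad m=0,\dots,r+2.
\end{equation}
They proved \eqref{conj} at $\epsilon=0$ by means of the formula of Ferapontov and Pavlov \cite{FP}.

The general theory of such brackets was developed by Liu and Zhang \cite{LZ} under the name of Jacobi structures, and was continued by Lorenzoni, Shadrin and Vitolo \cite{LSV}. The KdV-CH case of \eqref{conj} is established in \cite{LZ} with the help of quasitriviality and a uniqueness theorem; for general $r$ that paper refers back to \cite{CLZ}. Kang, Liu, Olver and Qu \cite{KLOQ} treated the correspondence for the two-component CH hierarchy. We know of no earlier proof of \eqref{conj} for general $r$ and $\hat a$.

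Our purpose is to prove the conjecture and to determine which $r$-KdV-CH hierarchies are related by reciprocal transformations. In Section \ref{sec-2} we write all the $r+3$ brackets by one formula, in which they are labelled by polynomials $q$ of degree at most $r+2$. In Section \ref{sec-3} we attach a reciprocal transformation to each M\"obius transformation of $\la$. We prove that $\hat a$ and $q$ then transform as binary forms of degrees $r$ and $r+2$ (Theorem \ref{thm-main}); the case $\la\mapsto1/\la$ is \eqref{conj}. The underlying change of variables is the classical Liouville transformation. The conservation laws that define it appear, for all points of the projective line, in the work of Bolsinov, Konyaev and Matveev \cite{BKM}, and shifts and rescalings are used in \cite{QS} to normalize $\hat a$.

In Section \ref{sec-4} we prove the converse: every Miura-reciprocal equivalence between two $r$-KdV-CH hierarchies acts on the parameters and on the Hamiltonian structures as one of these transformations (Theorem \ref{thm-class}). In Section \ref{sec-5} we dispense with the Lax pair. We show that every bihamiltonian deformation of the dispersionless hierarchy has $r+3$ compatible Hamiltonian structures and obeys the same transformation formula, with $\hat a$ replaced by $r$ arbitrary functions of one variable (Theorem \ref{thm-gen}). The last section lists the limitations of these results.

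\section{The generalized Hamiltonian structures}\label{sec-2}

\subsection{Quasi-local bivectors}\label{sec-21}

This subsection collects material from \cite{LZ, LSV}. Let $M\subset\R^r$ be a contractible domain with coordinates $w=(w^0,\dots,w^{r-1})^T$. Let $\A=\prod_{d\ge0}\A_d$, where $\A_d$ consists of the differential polynomials of degree $d$ with coefficients in $C^\infty(M)$, and $\deg \p_x^nw^i=n$. The degree records the powers of $\epsilon$, so we put $\epsilon=1$. The superscript $[0]$ denotes the leading term.

Let $\Lambda=\A/\p_x\A$, and let $\delta F$ be the column of variational derivatives of $F\in\Lambda$. We use three standard facts.
\begin{itemize}
\item[(F1)] If $\int f_1f_2\,dx=0$ for all $f_2\in\A$, then $f_1=0$.
\item[(F2)] A functional $F$ with no term of degree zero vanishes if $\delta F=0$.
\item[(F3)] A vector field $X\in\A^r$ acts trivially on $\Lambda$ if and only if $X\in\R\,w_x$.
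\end{itemize}

A \emph{variation} is a continuous derivation $\vd$ of $\A$ such that $[\vd,\p_x]=-h\,\p_x$ for some $h\in\A$. The elements $\vd w^i$ and $h$ can be prescribed arbitrarily. A variation acts on $F=\int f\,dx$ by
\begin{equation}\label{var}
\vd F:=\int(\vd f+hf)\,dx=\int\big(\delta F^T\vd w+h\,W(F)\big)\,dx .
\end{equation}
The second equality, obtained by integration by parts, defines $W(F)\in\A$. Taking $\vd=\varphi\,\p_x$ one finds
\begin{equation}\label{W}
\p_xW(F)=w_x^T\delta F .
\end{equation}

Let $\Psi$ be the algebra of formal sums $L=\sum_{d\ge0,\,n\in\mathbb Z}L_{d,n}\p_x^n$ with $L_{d,n}\in\A_d$, in which the degree $d+n$ is bounded below. We write $L_+$ and $L_-$ for the parts with $n\ge0$ and $n<0$, and $L^*$ for the adjoint. Put $\sigma_d(L)=\sum_nL_{d,n}k^n$. The \emph{symbol} $\sigma=\sigma_0$ is a homomorphism. For a differential operator $L$ we have
\begin{equation}\label{neg}
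(L\circ f_1\p_x^{-1}f_2)_-=L(f_1)\,\p_x^{-1}f_2,\qquad (f_1\p_x^{-1}f_2L)_-=f_1\p_x^{-1}L^*(f_2).
\end{equation}

A \emph{quasi-local bivector} is a matrix $J=-J^*$ over $\Psi$ such that
\[J_-=Z\p_x^{-1}w_x^T+w_x\p_x^{-1}Z^T,\qquad Z\in\A^r.\]
We call $Z$ its \emph{tail}; the bivector is \emph{local} if $Z=0$. It is identified with the bracket
\begin{equation}\label{ql}
J(F,G)=\int\Big(\delta F^TJ_+\delta G+W(G)\,Z^T\delta F-W(F)\,Z^T\delta G\Big)dx .
\end{equation}
It is a (generalized) \emph{Hamiltonian structure} if this bracket satisfies the Jacobi identity, that is, if $[J,J]=0$. The Lie derivative of $J$ along a vector field $X$ is the quasi-local bivector $X(J)-X'J-JX'^*$, where $X'$ is the Fr\'echet derivative.

A \emph{Miura-reciprocal transformation} $\Phi$ is a change of variables
\[dy=\rho\,dx,\quad \tw=K,\qquad \rho\in\A,\quad K\in\A^r,\]
where $\rho^{[0]}$ has no zeros and $K^{[0]}:M\to\tilde M$ is a diffeomorphism. It identifies $\int f\,dx$ with $\int\rho^{-1}f\,dy$, and so it acts on multi-vectors and preserves their Schouten-Nijenhuis bracket. The variations, and their action on functionals, are the same for $x$ and $y$, with $\tilde h=h+\vd\rho/\rho$. Quasi-local bivectors remain quasi-local, and
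\begin{equation}\label{law}
\Phi(J)=T\,J\,T^*\rho,\qquad T=K'-\tw_y\,\p_x^{-1}\rho' .
\end{equation}
The matrix $T$ is invertible over $\Psi$. If $X(\rho)=\p_x\varphi$, then $\Phi(X)$ is the vector field $X(K)-\varphi\,\tw_y$.

\subsection{A formula for the brackets}

Put $w^r=1$ and
\[\hat\dd(\la)=\sum_{i=0}^r\dd_i\la^i=2\hat A\,\p_x+\hat A_x-\tfrac12\hat a\,\p_x^3,\]
with $\dd_i=0$ for other values of $i$. In Sections \ref{sec-2} and \ref{sec-3} we allow $\hat a=0$, which gives the dispersionless limit. We identify a column $(V^i)$ with the polynomial $V(\la)=\sum V^i\la^i$. The first flow of the hierarchy is
\begin{equation}\label{X1}
X_1(\la)=\hat\dd(\la)(\la+b_1),\qquad b_1=-\big(2-\tfrac12a_r\p_x^2\big)^{-1}w^{r-1}.
\end{equation}

Let $\R_n[\la]$ be the space of polynomials of degree at most $n$. The operators of \cite{CLZ} are $P_m=P_{\la^m}$, where $P_q$ is linear in $q\in\R_{r+2}[\la]$ and is defined by
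\begin{align}
\sum_{i,j=0}^{r-1}P_q^{ij}\la^i\mu^j&=\frac{q(\la)\hat\dd(\mu)-q(\mu)\hat\dd(\la)}{\la-\mu}\qquad(\deg q\le r),\label{Ploc}\\
P_{r+1}^{ij}&=\dd_{i+j-r}-\dd_i\dd_r^{-1}\dd_j,\label{P1}\\
P_{r+2}^{ij}&=\dd_{i+j-r-1}-\dd_{i-1}\dd_r^{-1}\dd_j-\dd_i\dd_r^{-1}\dd_{j-1}\notag\\
&\qquad+\dd_i\dd_r^{-1}\dd_{r-1}\dd_r^{-1}\dd_j.\label{P2}
\end{align}
By \cite{CLZ}, $P_0,\dots,P_r$ are pairwise compatible Hamiltonian structures of $X_1$. The matrix $P_0$ is invertible over $\Psi$, and matrix multiplication gives
\begin{equation}\label{R}
P_q=q(R)P_0,\qquad (RV)(\la)=\la V(\la)-\hat\dd(\la)\dd_r^{-1}V^{r-1}.
\end{equation}
Since $R=P_1P_0^{-1}$, every $P_q$ is invariant under $X_1$.

The normalization $w^r=1$ singles out the point $\la=\infty$. To restore the symmetry we give each functional a derivative in the direction of $w^r$.

\begin{dfn}
The \emph{extended gradient} $\xi^F=(\xi_0,\dots,\xi_r)^T\in\A^{r+1}$ of $F\in\Lambda$ is defined by $\xi_i=\delta F/\delta w^i$ for $i<r$ and by
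\begin{equation}\label{ext}
\sum_{i=0}^r\big(2w^i\xi_i-\tfrac12a_i\,\xi_{i,xx}\big)=W(F).
\end{equation}
\end{dfn}

The equation determines $\xi_r$, because $2-\frac12a_r\p_x^2$ is invertible on $\A$. Differentiating it and using \eqref{W}, we get
\begin{equation}\label{ker}
\sum_{i=0}^r\dd_i\,\xi_i^F=0 .
\end{equation}

For $q\in\R_{r+2}[\la]$ consider its polar $q^\sharp(\la,\mu)=q(\la)+\frac{\mu-\la}{r+2}\,q'(\la)$, whose degrees in $\la$ and $\mu$ are at most $r+1$ and $1$. Then
\begin{equation}\label{Pi}
\Pi_q(\la,\mu)=\frac{q^\sharp(\la,\mu)\hat\dd(\mu)-q^\sharp(\mu,\la)\hat\dd(\la)}{\la-\mu}
\end{equation}
is a polynomial of degree at most $r$ in each variable. We also write $\Pi_q$ for the matrix of its coefficients, which are differential operators.

\begin{prp}\label{prp-br}
For all $q\in\R_{r+2}[\la]$ we have
\begin{equation}\label{br}
P_q(F,G)=\int(\xi^F)^T\,\Pi_q\,\xi^G\,dx .
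\end{equation}
The tail of $P_{r+1}$ is $\frac14w_x$, and the tail of $P_{r+2}$ lies in $\frac12X_1+\R\,w_x$.
\end{prp}

\begin{prf}
Put $\xi_{r+1}=0$. By \eqref{ker} and $\dd_i^*=-\dd_i$, a kernel $f(\la)\hat\dd(\mu)$ or $f(\mu)\hat\dd(\la)$ with $f\in\R_{r+1}[\la]$ contributes nothing to the integral. So we may replace $\Pi_q$ by the right hand side of \eqref{Ploc}. This proves \eqref{br} for $\deg q\le r$.

For $q=\la^m$ with $m=r+1,r+2$, the replacement gives the matrix $\Pi=(\dd_{i+j+1-m})_{i,j=0}^r$. Let $\mathcal E$ be the $r\times r$ identity matrix with the extra row $(-\dd_r^{-1}\dd_j)_j$. The negative part of this row is $\frac12\p_x^{-1}w_x^T$, and \eqref{ext} says that $\xi^F=\mathcal E\,\delta F$ when $\p_x^{-1}w_x^T\delta F$ is read as $W(F)$. Write the skew-adjoint operator $\Pi^{rr}$ as $L\p_x+\p_xL^*$ with $L$ differential. Then \eqref{W} and integration by parts bring the integral to the form \eqref{ql}, and the same rearrangement of operators shows that $J=\mathcal E^*\Pi\,\mathcal E$. Multiplying out, we obtain \eqref{P1} and \eqref{P2}.

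The tail of $P_{r+1}$ follows from \eqref{neg}. The extended gradient of $\int dx$ is $(0,\dots,0,\frac12)^T$. Since $X_1(\la)=\la\hat A_x+\hat\dd(\la)b_1$, the relation \eqref{ker} gives
\begin{equation}\label{hamX}
2P_{r+2}\Big(F,\int dx\Big)=\int\sum_{i=1}^r\xi_i^F\,w_x^{i-1}\,dx=X_1(F).
\end{equation}
The last assertion now follows from \eqref{ql} and (F3).
\end{prf}

\section{Reciprocal transformations}\label{sec-3}

\subsection{The transformation formula}

Let $g=(\gamma,s)$ with $\gamma\in GL_2(\R)$ and $s=\pm1$. Write
\[\chi(\la)=\gamma_{21}\la+\gamma_{22},\qquad \gamma\la=(\gamma_{11}\la+\gamma_{12})/\chi(\la).\]
For $f\in\R_r[\la]$ and $q\in\R_{r+2}[\la]$ put
\begin{equation}\label{act}
(g\cdot f)(\la)=s\,\chi(\la)^rf(\gamma\la),\qquad
(g*q)(\la)=\frac{s}{\det\gamma}\,\chi(\la)^{r+2}q(\gamma\la).
\end{equation}
Let $\mathsf G$ be the matrix of $f\mapsto g\cdot f$, and let $\ell(f)$ be the coefficient of $\la^r$ in $g\cdot f$. We call $g$ \emph{admissible} if $\ell(\hat A)>0$ on $M$. This holds for one choice of $s$ whenever $\gamma(\infty)$ is not a root of $\hat A$ at any point of $M$.

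For admissible $g$ there is a unique $c\in\A$, found degree by degree, such that
\[c^2\ell(\hat A)-\tfrac14\ell(\hat a)\,S=1,\qquad S=2cc_{xx}-c_x^2,\qquad c^{[0]}=\ell(\hat A)^{-1/2}.\]
We define $\Phi_g$ and the new parameters by
\begin{equation}\label{Phig}
dy=\frac{dx}{c},\qquad
\tilde A=\la^r+\sum_{i<r}\tw^i\la^i=g\cdot\big(c^2\hat A-\tfrac14S\,\hat a\big),\qquad \tilde a=g\cdot\hat a .
\end{equation}
The leading term $\hat A\mapsto g\cdot\hat A/\ell(\hat A)$ is a projective map, so $\Phi_g$ is a Miura-reciprocal transformation. A tilde marks the objects built from $y$, $\tw$ and $\tilde a$.

\begin{thm}\label{thm-main}
For every admissible $g$ and every $q\in\R_{r+2}[\la]$,
\[\Phi_g(P_q)=\tilde P_{g*q}.\]
\end{thm}

For $\gamma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $s=1$, the element $c$ is the function $c_0$ of \cite{CLZ}, and $\Phi_g$ is the transformation considered there. Since $g*\la^m=-\la^{r+2-m}$, we obtain the following corollary.

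\begin{cor}
The conjecture \eqref{conj} holds for all $r$ and all $(a_0,\dots,a_r)$.
\end{cor}

The proof of the theorem uses no expression for $c$. For a variation $\vd$ put
\[\nabla\hat A=\vd\hat A+2h\hat A-\tfrac12\hat a\,h_{xx}.\]

\begin{lem}\label{lem-cov}
We have $\tilde\dd=c^2\,(g\cdot\hat\dd)\circ c$ and $\tilde\nabla\tilde A=c^2\,g\cdot\nabla\hat A$.
\end{lem}

\begin{prf}
The constant matrix $\mathsf G$ commutes with all the operations involved, so we omit it. From $\p_y=c\,\p_x$ and $S_x=2cc_{xxx}$ we get
\begin{align*}
c^2(2\hat A\p_x+\hat A_x)\circ c&=2c^2\hat A\,\p_y+(c^2\hat A)_y,\\
c^2\p_x^3\circ c&=\p_y^3+S\,\p_y+\tfrac12S_y .
\end{align*}
This proves the first identity, which is classical.

For the second one we use $\vd c=(h-\tilde h)c$, together with
\[\vd(c_x)=(\vd c)_x-hc_x,\qquad \vd(c_{xx})=(\vd c)_{xx}-2hc_{xx}-h_xc_x .\]
Since $\tilde h_{yy}=c^2\tilde h_{xx}+cc_x\tilde h_x$, these give
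\[\vd S=-2\tilde hS+2c^2h_{xx}-2\tilde h_{yy}.\]
Therefore
\begin{align*}
\tilde\nabla\tilde A&=\vd(c^2\hat A)+2\tilde hc^2\hat A-\tfrac14\hat a\,\big(\vd S+2\tilde hS+2\tilde h_{yy}\big)\\
&=c^2\big(\vd\hat A+2h\hat A-\tfrac12\hat a\,h_{xx}\big).
\end{align*}
\end{prf}

\begin{lem}\label{lem-xi}
For every functional $F$ we have $\xi^F=c\,\mathsf G^T\tilde\xi^F$.
\end{lem}

\begin{prf}
By \eqref{var} and \eqref{ext}, $\vd F=\int(\xi^F)^T\nabla\hat A\,dx$. The same formula in the new variables, together with Lemma \ref{lem-cov}, gives
\[\vd F=\int(\tilde\xi^F)^T\tilde\nabla\tilde A\,dy=\int(c\,\mathsf G^T\tilde\xi^F)^T\nabla\hat A\,dx .\]
The coefficient of $\la^r$ in $\nabla\hat A$ is $(2-\frac12a_r\p_x^2)h$, and the other coefficients can be adjusted by the choice of $\vd w$. So $\nabla\hat A$ runs over all of $\A^{r+1}$, and (F1) applies.
\end{prf}

\begin{prfn}{Theorem \ref{thm-main}}
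If $q=f^{r+2}$ with $\deg f\le1$, then $q^\sharp(\la,\mu)=f(\la)^{r+1}f(\mu)$. Such powers span $\R_{r+2}[\la]$, so for all $q$
\[(g*q)^\sharp(\la,\mu)=\frac{s}{\det\gamma}\,\chi(\la)^{r+1}\chi(\mu)\,q^\sharp(\gamma\la,\gamma\mu).\]
We also have $\gamma\la-\gamma\mu=\det\gamma\cdot(\la-\mu)/(\chi(\la)\chi(\mu))$. Substitute these two formulae and the first identity of Lemma \ref{lem-cov} into \eqref{Pi}. The result is
\[\tilde\Pi_{g*q}(\la,\mu)=c^2\,\chi(\la)^r\chi(\mu)^r\,\Pi_q(\gamma\la,\gamma\mu)\circ c,\]
or, in matrix form, $\tilde\Pi_{g*q}=c^2\,\mathsf G\,\Pi_q\mathsf G^T\circ c$. By Proposition \ref{prp-br} and Lemma \ref{lem-xi},
\[\tilde P_{g*q}(F,G)=\int(c\,\mathsf G^T\tilde\xi^F)^T\,\Pi_q\,(c\,\mathsf G^T\tilde\xi^G)\,dx=P_q(F,G).\]
\end{prfn}

\subsection{Compatibility and the transformed flow}

As formal operators, the $R^mP_0$ are known to be compatible because $R$ is hereditary \cite{AF1, BM}. In \cite{CLZ} the Jacobi identity on $\Lambda$ for $P_{r+1}$ and $P_{r+2}$ was conditional on \eqref{conj}. Theorem \ref{thm-main} yields it for the whole family.

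\begin{cor}\label{cor-comp}
We have $[P_{q_1},P_{q_2}]=0$ for all $q_1,q_2\in\R_{r+2}[\la]$.
\end{cor}

\begin{prf}
By (F2) the assertion is local, so we may assume that $M$ is bounded. For large $z$ the element $g$ with $\gamma=\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$ and $s=1$ is admissible. If $(\la-z)^2$ divides $q$, then $\deg(g*q)\le r$. As $\tilde P_0,\dots,\tilde P_r$ are compatible, the assertion holds when $(\la-z)^2$ divides both $q_1$ and $q_2$. Hence the symmetric polynomial
\[\beta(t,u)=[P_{(\la-t)^{r+2}},P_{(\la-u)^{r+2}}]\]
satisfies $\p_t^i\p_u^j\beta(z,z)=0$ for $i,j\le r$.

If $\beta\ne0$, write $\beta=(t-u)^n\beta_1$ with $\beta_1(z,z)\not\equiv0$. Then $n$ is even and $n\le r+2$, so $n/2\le r$. Taking $i=j=n/2$ gives a contradiction. Thus $\beta=0$, and the corollary follows by bilinearity.
\end{prf}

\begin{prp}\label{prp-flow}
The functional $C_g=\int dx/c$ is conserved by $X_1$, and $\Phi_g(X_1)$ commutes with $\tilde X_1$. If $z=\gamma(\infty)$ is finite, then $(P_1-zP_0)\,\delta C_g=0$.
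\end{prp}

\begin{prf}
If $z=\infty$, then $c$ is a constant and $C_g$ is conserved. Otherwise $\ell(f)=s\gamma_{21}^rf(z)$. Since $C_g=\int dy$, Lemma \ref{lem-xi} shows that its extended gradient is a nonzero constant multiple of $(cz^i)_{i=0}^r$. So $\hat\dd(z)c=0$ by \eqref{ker}. Putting $q=\la-z$ and $\mu=z$ in \eqref{Ploc}, we obtain the last assertion. Moreover, $X_1(C_g)$ is proportional to $\int c\,\hat\dd(z)(z+b_1)\,dx=0$.

Thus $\Phi_g(X_1)$ preserves $\int dy$, and by Theorem \ref{thm-main} it preserves $\tilde P_{r+2}$. By \eqref{hamX} its commutator with $\tilde X_1$ acts trivially on functionals. This commutator has degree at least two, so it vanishes by (F3).
\end{prf}

\section{Classification of the hierarchies}\label{sec-4}

\subsection{Statement of the result}

Consider two $r$-KdV-CH hierarchies, on $M$ and $\tilde M$, with nonzero polynomials $\hat a$ and $\tilde a$. No relation between these polynomials is assumed.

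\begin{dfn}\label{dfn-eq}
A Miura-reciprocal transformation $\Phi$ is an \emph{equivalence} of the two hierarchies if $\rho$ is a conserved density of $X_1$ and $\Phi(X_1)$ commutes with $\tilde X_1$.
\end{dfn}

The definition refers neither to Lax pairs nor to Hamiltonian structures. It covers every transformation that sends the flows of one hierarchy to flows of the other.

\begin{thm}\label{thm-class}
The two hierarchies are equivalent if and only if there is an admissible $g$ such that $\tilde a=g\cdot\hat a$ and $\Phi_g^{[0]}$ maps $M$ onto $\tilde M$. Moreover, for every equivalence $\Phi$ one can choose $g$ so that $\Phi(P_q)=\tilde P_{g*q}$ for all $q$, and $\Phi^{[0]}=\Phi_g^{[0]}$ up to the sign of $y$.
\end{thm}

Regard $\hat a$ as having $r$ zeros on $\mathbb{CP}^1$, of which $r-\deg\hat a$ lie at infinity.

\begin{cor}
The zero divisor of $\hat a$, modulo $PGL_2(\R)$, is an invariant of the hierarchy. In particular, there are $r-3$ continuous moduli when $r\ge4$. The hierarchy is equivalent, on some domain, to one with parameters $(\pm1,0,\dots,0)$ if and only if all the $r$ zeros coincide.
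\end{cor}

For $r=2$ the parameters $(1,0,0)$ and $(0,0,1)$ give the AKNS and the two-component CH hierarchies. The corollary shows, for instance, that no Miura-reciprocal transformation relates them to the hierarchy with parameters $(0,1,0)$.

To prove the theorem we first show that the family $\{P_q\}$ can be recovered from $X_1$.

\subsection{The invariant quasi-local bivectors}

\begin{prp}\label{prp-inv}
If $\hat a\ne0$, then every quasi-local bivector invariant under $X_1$ equals $P_q$ for a unique $q\in\R_{r+2}[\la]$.
\end{prp}

Put $u=w^{r-1}$ and $e=(0,\dots,0,1)^T\in\R^r$. Let $N$ be the matrix of multiplication by $\la$ modulo $\hat A$; its eigenvalues are the roots $\la_1,\dots,\la_r$ of $\hat A$. By \eqref{X1} and \eqref{R},
\begin{equation}\label{lead}
R_0:=R^{[0]}=N-\tfrac12w_x\p_x^{-1}e^T,\qquad Y:=X_1^{[0]}=(N-\tfrac12u)\,w_x .
\end{equation}
The same formulae give $\sigma(X_1')=k\,(\sigma(R)-\frac12u)$, and they show that the eigenvalues $\nu_i$ of $\sigma(R)$ are the roots of $\hat A-\frac14k^2\hat a$. Where the $\la_i$ are distinct,
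\begin{equation}\label{nu}
\nu_i=\la_i+\frac{p_i(\la_i)}{4\hat A'(\la_i)}\,k^2+O(k^3),\qquad p_i=\hat a,
\end{equation}
with $\hat A'=\p\hat A/\p\la$. Put $v_i=\la_i-\frac12u$. Since $\hat a\ne0$, the following condition holds.
\begin{itemize}
\item[(D)] On a dense open subset of $M$ the $v_i$ are distinct, and no eigenvalue $\omega_i=kv_i+O(k^2)$ of $\sigma(X_1')$ is equal to $kv_i$.
\end{itemize}

The first lemma uses formal diagonalization, as in the symmetry approach to integrability \cite{MSY}.

\begin{lem}\label{lem-rig}
Let $L$ be a matrix over $\Psi$ with $X_1(L)=[X_1',L]$. Then $\sigma(L)$ commutes with $\sigma(X_1')$, and $\sigma(L)=0$ implies $L=0$.
\end{lem}

\begin{prf}
The first assertion holds because $\sigma(X_1(L))=0$. For the second it is enough to work, with complex coefficients, on a small ball in the set described in (D). Choose an invertible matrix series $C(k)$ which diagonalizes $\sigma(X_1')$, and put $C=C(\p_x)$. Replace $L$ by $C^{-1}LC$ and $X_1'$ by $C^{-1}X_1'C-C^{-1}X_1(C)$. The equation is preserved, and the symbol of the latter operator is $\mathrm{diag}(\omega_i)$.

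Suppose that $L\ne0$, and let $\tau=\sigma_d(L)$ be nonzero with $d$ minimal. Applying $\sigma_d$ to the equation shows that $\tau=\mathrm{diag}(\tau_i)$. Applying $\sigma_{d+1}$ and taking diagonal entries, we get
\begin{equation}\label{transport}
Y(\tau_i)=\p_k\omega_i\,\p_x\tau_i-\p_k\tau_i\,\p_x\omega_i .
\end{equation}
Assume that $d\ge1$ and $\tau_i\ne0$, and let $n\ge1$ be the highest order of a derivative of $w$ in $\tau_i$. The terms of \eqref{transport} with derivatives of order $n+1$ give
\[\frac{\p\tau_i}{\p w^{(n)}}\,\big(N-\tfrac12u-\p_k\omega_i\big)=0 .\]
The determinant of the matrix in parentheses is $\prod_j(v_j-\p_k\omega_i)$. By (D) it is a nonzero series at each point. So $\tau_i$ does not depend on $w^{(n)}$, a contradiction. Hence $d=0$.
\end{prf}

\begin{lem}\label{lem-alg}
A homogeneous quasi-local bivector $J$ with $R_0J=JR_0^*$ is equal to $P_q^{[0]}$ for some $q\in\R_{r+2}[\la]$.
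\end{lem}

\begin{prf}
The hypothesis says that $R_0J$ is skew-adjoint. It is satisfied by all the $P_q^{[0]}$, so we may subtract these from $J$.

\emph{Step 1: removing the tail.} Let $\mathcal M$ be the set of rows $\sm$ of differential operators with $\sm(w_x)=0$. It contains $\sm_0=(u_x\p_x-u_{xx})e^T$ and the maps $V\mapsto u_xV^i-w^i_xV^{r-1}$. Hence the only vector fields killed by all of $\mathcal M$ are those in $\R\,w_x$.

For $\sm\in\mathcal M$ the operator $\sm\circ w_x\p_x^{-1}$ is differential. So $\sm R_0$ is differential, and $(\sm R_0)(w_x)=\sm(Y)$ by \eqref{lead}. Let $Z$ be the tail of $J$. For $\sm,\sn\in\mathcal M$, the formulae \eqref{neg} give $(\sm R_0J\sn^*)_-=\sm(Y)\,\p_x^{-1}\sn(Z)$. Skew-adjointness therefore implies
\begin{equation}\label{tail}
\sm(Y)\,\p_x^{-1}\sn(Z)=\sm(Z)\,\p_x^{-1}\sn(Y).
\end{equation}
With the convention $w^{-1}=0$ we have
\[\sm_0(Y)=u_xw^{r-2}_{xx}-u_{xx}w_x^{r-2}-\tfrac32u_x^3,\]
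which is not a zero divisor. For $\sm=\sn=\sm_0$, the coefficient of $\p_x^{-2}$ in \eqref{tail} shows that $\beta=\sm_0(Z)/\sm_0(Y)$ is a constant. For $\sm=\sm_0$, the coefficient of $\p_x^{-1}$ then gives $\sn(Z-\beta Y)=0$ for all $\sn\in\mathcal M$. Thus $Z\in\R\,Y+\R\,w_x$. By Proposition \ref{prp-br}, subtracting a combination of $P_{r+1}^{[0]}$ and $P_{r+2}^{[0]}$ makes $J$ local.

\emph{Step 2: the last column.} Now $(R_0J)_-=\frac12w_x\p_x^{-1}J(e)^T$, so
\[w_x\p_x^{-1}J(e)^T=J(e)\,\p_x^{-1}w_x^T.\]
Multiplying on the left by $\sm\in\mathcal M$ and taking negative parts, we find $J(e)\in\R\,w_x$. As $P_r^{[0]}(e)=w_x$, we may assume that $J(e)=0$. Then $J^{i,r-1}=-2Q_i\p_x$ for some differential operators $Q_i$. Put $Q(\la)=\sum_{i<r}Q_i\la^i$ and $D(\la)=2\hat A\p_x+\hat A_x$. By \eqref{R} the hypothesis becomes
\begin{equation}\label{JQ}
(\la-\mu)\sum_{i,j}J^{ij}\la^i\mu^j=Q(\la)D(\mu)-D(\la)Q(\mu)^* .
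\end{equation}

\emph{Step 3: $Q$ is constant.} At $\mu=\la$ the equation \eqref{JQ} says that $QD$ is skew-adjoint. If $Q\ne0$, write $Q=f\p_x^n+f_1\p_x^{n-1}+\cdots$ with $f\ne0$. The two highest coefficients of $QD+(QD)^*$ show that $n$ is even and that
\[n\,f\,\hat A_x=\big((n+1)f_x-2f_1\big)\hat A .\]
On a dense subset of the jet space, $\hat A$ and $\hat A_x$ are coprime polynomials in $\la$. Since $\deg_\la f<r$, we must have $n=0$. Then $f_1=0$ and $f_x=0$. So $Q$ is a polynomial $q$ with constant coefficients, and \eqref{JQ} gives $J=P_q^{[0]}$.
\end{prf}

\begin{prfn}{Proposition \ref{prp-inv}}
Let $J$ be invariant. The operators $JP_0^{-1}$ and $R$ satisfy the equation of Lemma \ref{lem-rig}, and so does their commutator. Their symbols commute with $\sigma(X_1')$, whose spectrum is generically simple, so they commute with each other. The lemma gives $[JP_0^{-1},R]=0$. As $R^*=P_0^{-1}P_1$, this means $RJ=JR^*$.

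By Lemma \ref{lem-alg}, the lowest homogeneous component of any nonzero invariant $J$ is therefore some $P_q^{[0]}$, and has degree one. The invariant bivector $J-P_q$ has no terms of degree at most one, so it is zero. Finally, $q$ is unique because $q(N)\equiv0$ on $M$ only for $q=0$.
\end{prfn}

\subsection{Proof of the classification theorem}

\begin{prfn}{Theorem \ref{thm-class}}
Sufficiency is Proposition \ref{prp-flow}. Let $\Phi$ be an equivalence.

\emph{Step 1: the action on the bivectors.} The Lie derivative of $\tilde P_q$ along $\Phi(X_1)$ is quasi-local, is invariant under $\tilde X_1$, and has degree at least two. By Proposition \ref{prp-inv} it vanishes. So $\Phi^{-1}(\tilde P_q)$ is invariant under $X_1$. Applying the proposition again, we obtain a linear automorphism $\Theta$ of $\R_{r+2}[\la]$ with $\Phi(P_q)=\tilde P_{\Theta q}$.

\emph{Step 2: $\Theta$ comes from a M\"obius transformation.} The coefficient of $k$ in $\sigma(P_q)$ is $\eta_q=q(N)\eta_1$, where $\eta_1$ corresponds to $q=1$ and is invertible. Let $E$ be the Jacobian matrix of $K^{[0]}$. By \eqref{law},
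\begin{equation}\label{metric}
\tilde\eta_{\Theta q}=(\rho^{[0]})^2E\,\eta_qE^T .
\end{equation}
Taking determinants, we see that at each point of $M$ the products $\prod_i(\Theta q)(\tilde\la_i)$ and $\prod_iq(\la_i)$ are proportional as polynomial functions of $q$. By unique factorization, after a renumbering the linear form $q\mapsto(\Theta q)(\tilde\la_i)$ is proportional to $q\mapsto q(\la_i)$.

The evaluation forms make up a rational normal curve in $\mathbb{CP}^{r+2}$. The transpose of $\Theta$ sends infinitely many points of this curve into the curve, so it preserves the curve. It induces on the curve a M\"obius transformation $\gamma$, which is real because $\Theta$ is real. A projective map is determined by its restriction to the curve. Hence $\Theta$ is proportional to $q\mapsto\chi^{r+2}q(\gamma\la)$, and $\la_i=\gamma\tilde\la_i$.

It follows that $\chi^r\hat A(\gamma\la)$ is a nonzero multiple of $\prod_i(\la-\tilde\la_i)$ at every point. The factor has a constant sign $s$ on $M$. Then $g=(\gamma,s)$ is admissible, $\Phi$ and $\Phi_g$ have the same $K^{[0]}$, and $\Theta q=t\,g*q$ for a constant $t$. The matrices $\tilde\eta_q$ do not depend on the parameters. So, comparing \eqref{metric} for $\Phi$ and for $\Phi_g$, we get $(\rho^{[0]})^2=t\,\ell(\hat A)$. Thus $t>0$, and replacing $\gamma$ by $t^{1/r}\gamma$ makes $t=1$.

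\emph{Step 3: the parameters.} Define $q_m$ by $g*q_m=\la^m$, so that $q_m(\la)=(\gamma^{-1}\la)^mq_0(\la)$. By \eqref{law},
\begin{equation}\label{conjR}
\tilde R=\Phi(P_{q_1})\,\Phi(P_{q_0})^{-1}=T\,\gamma^{-1}(R)\,T^{-1}.
\end{equation}
Passing to symbols gives $\gamma\,\tilde\nu_i(k/\rho^{[0]})=\nu_i(k)$. By \eqref{nu}, the coefficient of $k^2$ reads
\[\frac{\gamma'(\tilde\la_i)\,\tilde p_i(\tilde\la_i)}{\ell(\hat A)\,\tilde A'(\tilde\la_i)}=\frac{p_i(\la_i)}{\hat A'(\la_i)} .\]
At leading order $\ell(\hat A)\tilde A=g\cdot\hat A$, so $\ell(\hat A)\tilde A'(\tilde\la_i)=s\,\chi(\tilde\la_i)^r\gamma'(\tilde\la_i)\hat A'(\la_i)$. Therefore
\begin{equation}\label{ptrans}
\tilde p_i(\tilde\la_i)=s\,\chi(\tilde\la_i)^r\,p_i(\gamma\tilde\la_i).
\end{equation}
The polynomials $\tilde a$ and $g\cdot\hat a$ thus agree at infinitely many points, and so they are equal.
\end{prfn}

\section{Deformations with arbitrary central invariants}\label{sec-5}

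In this section all statements are local, and $M$ is a small ball on which the roots $\la_i$ are real and distinct. By \cite{CLZ} the pair $(P_0^{[0]},P_1^{[0]})$ is semisimple. Its canonical coordinates are the $\la_i$, and the diagonal entries of its first metric are $f^i=-2/\hat A'(\la_i)$.

Let $(J_0,J_1)$ be any local bihamiltonian structure with these leading terms. We now put
\[R=J_1J_0^{-1},\qquad J[q]=q(R)J_0,\quad q\in\R_{r+2}[\la],\]
and write the central invariants as $c_i=-p_i(\la_i)/24$. The eigenvalues of $\sigma(R)$ are $\la_i+3f^ic_ik^2+O(k^3)$ \cite{DLZ2}, so \eqref{nu} holds with these functions $p_i$. We need the following known results.
\begin{itemize}
\item[(a)] All smooth functions $p_1,\dots,p_r$ occur \cite{CPS}. They determine $(J_0,J_1)$ up to a Miura-type transformation whose leading term is the identity \cite{DLZ1}.
\item[(b)] Let $\hat\A$ be obtained from $\A$ by inverting $\la_{1,x}\cdots\la_{r,x}$ and completing with respect to the degree. There is a change of variables $w=\mathcal K(\bar w)$ over $\hat\A$, equal to the identity modulo terms of positive degree, which reduces $(J_0,J_1)$ to its leading terms. This is the Quasitriviality Theorem of \cite{DLZ1}.
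\item[(c)] A single local Hamiltonian structure with a nondegenerate hydrodynamic leading term is reduced to that term by a Miura-type transformation whose leading term is the identity \cite{Ge}.
\end{itemize}

\begin{thm}\label{thm-gen}
{\rm i)} The $J[q]$ are pairwise compatible quasi-local Hamiltonian structures, and they are local for $\deg q\le r$. They are invariant under a vector field $X\in\A^r$ such that $X^{[0]}=Y$ and $X(F)=2J[\la^{r+2}](F,\int dx)$.

{\rm ii)} Let $g$ be admissible, and let $(\tilde J_0,\tilde J_1)$ be a structure of the same kind on the image of $M$, whose functions $\tilde p_i$ are given by \eqref{ptrans}. Then there is a Miura-reciprocal transformation $\Phi$ with $\Phi^{[0]}=\Phi_g^{[0]}$ such that
\begin{equation}\label{gen}
\Phi(J[q])=\tilde J[g*q],\qquad q\in\R_{r+2}[\la].
\end{equation}
It is an equivalence in the sense of Definition \ref{dfn-eq}, with $X,\tilde X$ in place of $X_1,\tilde X_1$.

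{\rm iii)} Conversely, consider two such structures whose functions $p_i$ and $\tilde p_i$ have no zeros. Then for every equivalence $\Phi$ between them there is an admissible $g$ for which \eqref{ptrans} and \eqref{gen} hold.
\end{thm}

\begin{prf}
The formulae of Subsection \ref{sec-21} use only integration by parts, so they hold over $\hat\A$. The vanishing of the Schouten-Nijenhuis bracket of quasi-local bivectors amounts to differential identities for their coefficients \cite{LZ}, so Corollary \ref{cor-comp} holds over $\hat\A$ too. By (F2), a functional in $\Lambda$ of positive degree which vanishes over $\hat\A$ is zero.

i) By (b) we have $J_m=\mathcal K'P_m^{[0]}\mathcal K'^*$ for $m=0,1$. Hence $J[q]=\mathcal K'P_q^{[0]}\mathcal K'^*$ for all $q$. Over $\hat\A$ the $J[q]$ are therefore compatible quasi-local Hamiltonian structures, invariant under $X=\mathcal K'(Y)$. By \eqref{neg} their tails are the images under $\mathcal K'$ of the tails of the $P_q^{[0]}$. Since $\mathcal K'(\bar w_x)=w_x$, these tails vanish for $\deg q\le r$, equal $\frac14w_x$ for $q=\la^{r+1}$, and lie in $\frac12X+\R\,w_x$ for $q=\la^{r+2}$.

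On the other hand, $J_0$ is invertible over $\Psi$, so the coefficients of $J[q]=q(R)J_0$ lie in $\A$. It remains to deduce that the tails lie in $\A^r$. Use the $\la_i$ as coordinates. Put $\theta=\la_{i,x}$, and let $\zeta$ be the $i$-th component of a tail. The coefficients of $\p_x^{-1}$ and $\p_x^{-3}$ in the $i$-th diagonal entry show that
\[f=\zeta\theta\in\A,\qquad \zeta\theta_{xx}+\theta\zeta_{xx}\in\A .\]
Substituting $\zeta=f/\theta$, we find $\theta^2(\zeta\theta_{xx}+\theta\zeta_{xx})\equiv2f\theta_x^2$ modulo $\theta\A$. So $\theta$ divides $f$, and $\zeta\in\A$. The formula for $X(F)$ follows from \eqref{hamX}.

ii) We first construct a functional $C=\int\rho\,dx\in\Lambda$ with $\rho^{[0]}=\ell(\hat A)^{1/2}$. If $z=\gamma(\infty)$ is infinite, we take $\rho$ to be constant. Otherwise the leading term of $J_1-zJ_0$ is nondegenerate, and by Proposition \ref{prp-flow} with $\hat a=0$ it has the Casimir $C^{[0]}=\int\ell(\hat A)^{1/2}dx$. By (c) this extends to a Casimir $C$ of $J_1-zJ_0$.

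In the variables $\bar w$, the difference $B=C-C^{[0]}(\bar w)$ is then a Casimir of $P_1^{[0]}-zP_0^{[0]}$ of positive degree. In flat coordinates $\delta B$ is constant, hence zero. By \eqref{W}, $W(B)$ is also a constant of positive degree, hence zero. So $C$ may be replaced by $C^{[0]}(\bar w)$ in \eqref{var} and \eqref{ql}. Theorem \ref{thm-main} and Proposition \ref{prp-flow} with $\hat a=0$ now give
\begin{equation}\label{cas}
X(C)=0,\qquad J[q](\,\cdot\,,C)=0\quad\mbox{if }\deg(g*q)\le r .
\end{equation}

Define $\Phi$ by $dy=\rho\,dx$ and $\tilde A=g\cdot\hat A/\ell(\hat A)$. The leading term of $\Phi(J[q])$ is $\tilde P_{g*q}^{[0]}$. Suppose that $\deg(g*q)\le r$. Since $C=\int dy$, it follows from \eqref{cas}, \eqref{ql} and (F3) that the tail of $\Phi(J[q])$ is a constant multiple of $\tw_y$. The constant is zero because the leading term is local.

Thus, with $q_m$ as in \eqref{conjR}, the pair $\Phi(J[q_0]),\Phi(J[q_1])$ is a local bihamiltonian structure with leading terms $(\tilde P_0^{[0]},\tilde P_1^{[0]})$. By \eqref{law}, its recursion operator is $\tilde R=T\gamma^{-1}(R)T^{-1}$, and $\Phi(J[q_m])=\tilde R^m\Phi(J[q_0])$ for $m\le r+2$. The computation following \eqref{conjR} shows that its central invariants are given by \eqref{ptrans}. By (a), composing $\Phi$ with a Miura-type transformation yields \eqref{gen}. Finally, $\Phi(X)$ preserves $\int dy$ and $\tilde J[\la^{r+2}]$, so it commutes with $\tilde X$, as in Proposition \ref{prp-flow}.

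iii) We check that $X$ satisfies (D). The condition $\omega_i\ne kv_i$ is open, so otherwise $\omega_i=kv_i$ on some ball. The equation \eqref{transport} applies to $L=R$, with $d=0$ and $\tau_i=\nu_i$. Its coefficient of $k^2$ gives
\[Y(\kappa)-v_i\,\p_x\kappa=-2\kappa\,\p_xv_i,\qquad \kappa=p_i(\la_i)/\hat A'(\la_i).\]
We have $Y(\la_j)=v_j\la_{j,x}$ by \eqref{X1}, and $\p v_i/\p\la_i=\frac32$. The coefficient of $\la_{i,x}$ therefore gives $\kappa=0$, contrary to the assumption.

The proofs of Proposition \ref{prp-inv} and of Steps 1--3 of Theorem \ref{thm-class} use only (D), the leading terms \eqref{lead}, the expansion \eqref{nu}, and the fact that the operators $q(R)P_0$ are quasi-local and invariant. All these properties hold for $X$ and the $J[q]$. So those proofs give \eqref{gen} and \eqref{ptrans}.
\end{prf}

Liu and Zhang \cite{LZ} proved that the central invariants of a pencil are preserved by a reciprocal transformation that keeps the pencil local, and \cite{LSV} extends the classification by central invariants to localizable pencils. Theorem \ref{thm-gen} is consistent with this. The pair $(\tilde J_0,\tilde J_1)$ is the image of $(J[q_0],J[q_1])$, which is in general a different pencil of the same hierarchy. For example, when $r=1$ the inversion of $\la$ relates the hierarchies with $p=\la^\alpha$ and $p=\la^{1-\alpha}$, up to signs, for every real $\alpha$. The case $\alpha=0$ is the KdV-CH correspondence.

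\section{Conclusion}

We have shown that the parameters of the $r$-KdV-CH hierarchy and its quasi-local Hamiltonian structures transform under reciprocal transformations as binary forms of degrees $r$ and $r+2$. This proves the conjecture of \cite{CLZ} and leads to the classification of the hierarchies under Miura-reciprocal transformations. The same laws hold for deformations with arbitrary nonvanishing central invariants.

All our identities are formal in the dispersion parameter, as in \cite{CLZ}, and those of Section \ref{sec-5} are local on $M$. Theorem \ref{thm-class} determines an equivalence up to the sign of $y$ and up to transformations which have the identity as leading term and fix every $P_q$; we have not described this residual group. We have also not treated transformations that change the time variable, or the energy dependent Gelfand-Dickey operators proposed in \cite{CLZ}. For the latter the Poisson brackets are no longer linear in the fields, so \eqref{Pi} would have to be replaced.

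\end{document}
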